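\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\title{Efficient Implementation under Unawareness:\\ A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pram and Schipper introduced dynamic elaboration VCG mechanisms to implement efficient outcomes at pooled awareness in conditionally dominant strategies. We give a short proof of their implementation theorem, in corrected form, by adding two inequalities. A correction is needed because the statement in their extended abstract is false when read literally. The bonus for raising awareness can be negative, and an agent can gain by postponing disclosure when opponents react to its timing. With non-negative bonuses, we obtain the full conclusion if awareness can be raised only in the first stage. If it can also be raised later, we obtain dominance against opponents whose final reports do not depend on timing, and against all opponents once late disclosure is fined.
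\end{abstract}

\section{Introduction}

Participants in a mechanism may differ in what they can conceive of as well as in what they know. A contractor who has thought of a cost item can mention it, and so change the bids of her rivals, or she can keep quiet. Pram and Schipper \cite{PS1,PS2} proposed mechanisms for such settings. Agents report payoff types, a mediator announces the join of the awareness levels of these reports, and agents refine what they said. Transfers are Groves transfers plus a bonus for the agent who first reaches the final awareness level. Their main theorem (Theorem~1 of \cite{PS1}) asserts that truth-telling is conditionally dominant and leads to an outcome that is efficient at the pooled awareness level.

Our proof starts from the fact that an agent evaluates a deviation in the game she can conceive of, where her own awareness level $\ell$ is the top. Truth-telling ends at level $\ell$, and a deviation ends at some level $k$ weakly below it. Writing $m_i$ for her bonus, we show that the deviation costs her at least $m_i(\ell)-m_i(k)$ in bonus payments and gains her at most this amount in the rest of her payoff. One argument covers all information sets and all deviations. It needs no induction over stages or over the lattice, and it quotes no earlier result.

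We do not prove the theorem exactly as printed in \cite{PS1}, because in that form it is false. Section~\ref{sec:failure} gives two counterexamples. First, the printed bonus formula can return a negative number, and then truth-telling need not be a best reply even to truth-telling. Flooring the bonus at zero repairs this. Second, an opponent may make her final report depend on \emph{when} her awareness was raised. No choice of bonus repairs this, so one must change the protocol, the strategies, or the transfers. We show that each of the three is enough:
\begin{itemize}
\item allow awareness to be raised only in the first stage (Theorem~\ref{thm:main}(i));
\item keep the protocol, but require dominance only against strategies whose final reports do not depend on timing (Theorem~\ref{thm:main}(ii));
\item keep the protocol and all strategies, and fine late disclosure, which requires a boundedness condition (Proposition~\ref{prop:fine}).
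\end{itemize}
None of these three amendments changes the reports, outcome, or payments under truth-telling. The first gives the conclusion of the original theorem, against all strategies, for every finite lattice and with no further assumption on types or values.

\section{Model}

\subsection{Payoff Types with Unawareness}

The environment is that of \cite{PS1}. Awareness levels form a finite lattice $(L,\trianglelefteq)$ with bottom $\underline{\ell}$ and top $\bar{\ell}$. The set $I$ of agents is finite and nonempty. Agent $i$ has pairwise disjoint nonempty type spaces $T_i^\ell$, $\ell\in L$, and $\lambda(t_i)$ denotes the level of the space containing $t_i$. We write $\bm T^\ell:=\times_{i\in I}T_i^\ell$.

For $k\trianglelefteq\ell$, a surjection $r_k:T_i^\ell\to T_i^k$ strips a type down to level $k$. It is the identity if $k=\ell$, and $r_{k'}\circ r_k=r_{k'}$ for $k'\trianglelefteq k$. A type $t_i'$ \emph{elaborates} $t_i$ if $\lambda(t_i)\trianglelefteq\lambda(t_i')$ and $r_{\lambda(t_i)}(t_i')=t_i$. So the only elaboration of a type at its own level is the type itself.

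The physical outcomes at level $\ell$ form a nonempty set $X_0^\ell$, with $X_0^k\subseteq X_0^\ell$ for $k\trianglelefteq\ell$. Type $t_i\in T_i^\ell$ attaches the value $v_i(x_0,t_i)$ to $x_0\in X_0^\ell$. Utility is value plus the transfer received.

\begin{definition}\label{def:efficient}
An outcome function $f_0$ is \emph{utilitarian ex post efficient} if, for every $\ell\in L$ and $\bm s\in\bm T^\ell$, the outcome $f_0(\bm s)$ maximizes $\sum_{j\in I}v_j(\cdot,s_j)$ over $X_0^\ell$.
\end{definition}

\noindent\textbf{Example 1} One object is to be given to agent 1 or to agent 2. Not receiving it is worth zero. There are three levels, $\underline{\ell}\triangleleft\ell^\circ\triangleleft\bar{\ell}$. At each of the two lower levels, each agent has a single type, which values the object at zero. At $\bar{\ell}$, each agent has two types, which we identify with their values $0$ and $1$. \hfill$\Box$

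\subsection{Dynamic Direct Elaboration Mechanisms}

A \emph{draw at level $\ell$} consists of a type profile $\bm t\in\bm T^\ell$ and an initial awareness level $\ell_j\trianglelefteq\ell$ for each agent $j$. Nature's actual draw is at level $\bar{\ell}$. An agent with awareness $\ell$ reasons about draws at level $\ell$.

\begin{definition}[Open and Closed Protocols]\label{def:protocol}
Set $p^0:=\underline{\ell}$. At stage $n=1,2,\ldots$, agent $j$ has awareness $\ell_j\vee p^{n-1}$ and perceives the projection of $t_j$ to that level. The agents simultaneously send private reports $t_j^n$, each at a level weakly below the sender's awareness. The mediator then announces $p^n:=\bigvee_j\lambda(t_j^n)$.

For $n\geq2$, the report $t_j^n$ must elaborate $t_j^{n-1}$. Its level must be at least $p^{n-1}$ in the \emph{open protocol}, and exactly $p^{n-1}$ in the \emph{closed protocol}. Play stops when the profile of reports repeats, and $f_0$ is applied to this final profile.
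\end{definition}

The open protocol is the one adopted in \cite{PS1}. The closed protocol is mentioned there and set aside in order to let agents disclose late.

A report can change only by rising in level, so every play is finite. At the last stage each report has level at least the preceding announcement, which is also the join of these reports. Hence all final reports have that level, which we call the \emph{final level}. For a draw at level $\ell$, no awareness and no report ever exceeds $\ell$. In particular, a report at level $\ell$ is never revised.

An \emph{information set} $h_j$ lists agent $j$'s perceived types so far, her own past reports, and the past announcements. We write $t_j(h_j)$ for her current perceived type and $\lambda(h_j)$ for its level. A \emph{strategy} picks a permitted report at each information set. It \emph{allows} $h_j$ if, at the earlier information sets, it picks the reports recorded in $h_j$. \emph{Truth-telling}, $\sigma_j^*$, reports $t_j(h_j)$ whenever all of $j$'s earlier reports were truthful, and is arbitrary elsewhere. This report is permitted in both protocols, because a truthful first report makes every announcement at least $\ell_j$.

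\begin{definition}\label{def:dominance}
Truth-telling is \emph{conditionally dominant} if the following holds for every agent $i$, information set $h_i$, draw at level $\lambda(h_i)$, and profile $\bm\sigma_{-i}$ such that the play of $(\sigma_i^*,\bm\sigma_{-i})$ passes through $h_i$. For every $\sigma_i$ that allows $h_i$, type $t_i(h_i)$ weakly prefers the result of $(\sigma_i^*,\bm\sigma_{-i})$ to the result of $(\sigma_i,\bm\sigma_{-i})$.
\end{definition}

This is Definition~3 of \cite{PS1}. We speak of conditional dominance \emph{against} a class of strategies when the opponents' strategies are confined to that class. The deviation $\sigma_i$ is never restricted.

\begin{definition}\label{def:path}
A strategy $\sigma_j$ is \emph{path independent} if $j$'s final report is the same in any two plays that have the same draw, are consistent with $\sigma_j$, and have the same final level.
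\end{definition}

Any strategy whose reports are determined by the draw and the latest announcement is path independent, since the announcement preceding the last stage is the final level. Truth-telling is an example.

\section{Efficient Implementation}

Fix an efficient $f_0$ and arbitrary functions $y_i^k:\bm T^k_{-i}\to\mathbb R$. When the final profile is $\bm s\in\bm T^k$, the \emph{Groves payoff} of a type $t_i$ at level $k$ or higher is
\[
G_i(\bm s,t_i):=v_i(f_0(\bm s),t_i)+\sum_{j\neq i}v_j(f_0(\bm s),s_j)+y_i^k(\bm s_{-i}).
\]
The \emph{discloser} of a play is the agent, if there is one, who reports at the final level strictly earlier than every other agent.

\begin{definition}[Dynamic Elaboration VCG Mechanism]\label{def:VCG}
Given real \emph{bonuses} $m_i(k)$, a play $\tau$ with final profile $\bm s\in\bm T^k$ results in the outcome $f_0(\bm s)$ and the transfers
\[
f_i(\tau):=\sum_{j\neq i}v_j(f_0(\bm s),s_j)+y_i^k(\bm s_{-i})+a_i(\tau),
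\]
where
\[
a_i(\tau):=\begin{cases}
m_i(k)&\text{if $i$ is the discloser,}\\
-m_j(k)/(|I|-1)&\text{if $j\neq i$ is the discloser,}\\
0&\text{if there is no discloser.}
\end{cases}
\]
The bonuses are \emph{admissible} if they are non-negative and
\begin{equation}\label{eq:bonus}
G_i(\bm s',s_i)-G_i(\bm s,s_i)\leq m_i(\ell)-m_i(k)
\end{equation}
for all $i\in I$, $k\triangleleft\ell$, $\bm s'\in\bm T^k$, and $\bm s\in\bm T^\ell$.
\end{definition}

Type $t_i$ thus obtains the utility $G_i(\bm s,t_i)+a_i(\tau)$. In our notation, the bonuses of \cite{PS1} are $m_i(\underline{\ell})=0$ and, for $\ell\neq\underline{\ell}$,
\begin{equation}\label{eq:PS}
m_i(\ell)=\max_{k\triangleleft\ell,\ \bm s'\in\bm T^k,\ \bm s\in\bm T^\ell}\big\{m_i(k)+G_i(\bm s',s_i)-G_i(\bm s,s_i)\big\}.
\end{equation}
They satisfy \eqref{eq:bonus} by construction, so they are admissible whenever they are non-negative. If some are negative, take the larger of zero and the right-hand side at each step of the recursion. This gives admissible bonuses in every environment in which \eqref{eq:PS} is well defined.

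\begin{theorem}\label{thm:main}
In a dynamic elaboration VCG mechanism with admissible bonuses, truth-telling leads within three stages to a utilitarian ex post efficient outcome at the pooled awareness level. Moreover, truth-telling is conditionally dominant
\begin{itemize}
\item[(i)] against all strategies in the closed protocol;
\item[(ii)] against all path independent strategies in the open protocol.
\end{itemize}
\end{theorem}

\begin{proof}
If everyone is truthful, the first announcement is $p=\bigvee_j\ell_j$. The second reports are $r_p(\bm t)$, and they are not revised. The outcome is $f_0(r_p(\bm t))$, which proves the first claim.

In the closed protocol every strategy is path independent. Indeed, an agent's final report is her second one. Given her strategy, it is determined by the draw and the first announcement, and the first announcement is the final level. So we can prove (i) and (ii) together, assuming that the opponents' strategies are path independent.

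Fix $i$, $h_i$, a draw, $\bm\sigma_{-i}$, and $\sigma_i$ as in Definition~\ref{def:dominance}. Let $n$ be the stage of $h_i$ and let $\ell:=\lambda(h_i)$, so that $t_i(h_i)=t_i\in T_i^\ell$. Let $\tau$ be the truthful play and $\tau'$ the deviating play, with final profiles $\bm s$ and $\bm s'$. The two plays coincide before stage $n$, and the opponents' reports also coincide at stage $n$. In $\tau$, agent $i$ reports $t_i$ at stage $n$. Since the draw is at level $\ell$,
\[
\bm s\in\bm T^\ell,\qquad s_i=t_i,\qquad \bm s'\in\bm T^k\ \text{ for some }k\trianglelefteq\ell.
\]
The theorem follows by adding the two inequalities
\begin{align}
a_i(\tau')-a_i(\tau)&\leq m_i(k)-m_i(\ell),\label{eq:A}\\
G_i(\bm s',t_i)-G_i(\bm s,t_i)&\leq m_i(\ell)-m_i(k).\label{eq:G}
\end{align}

\emph{Proof of \eqref{eq:A}.} If $i$ is the discloser in $\tau$, then $a_i(\tau)=m_i(\ell)$, while $a_i(\tau')\leq m_i(k)$ because bonuses are non-negative. Otherwise some opponent reports at level $\ell$ by stage $n$, and she does so in both plays. Then $k=\ell$, and we need $a_i(\tau')\leq a_i(\tau)$. If anyone reported at level $\ell$ before stage $n$, the two terms are equal. If not, agent $i$ ties with that opponent in $\tau$ and cannot precede her in $\tau'$, so $a_i(\tau')\leq0=a_i(\tau)$.

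\emph{Proof of \eqref{eq:G}.} For $k\triangleleft\ell$, this is \eqref{eq:bonus}. For $k=\ell$, path independence gives $\bm s'_{-i}=\bm s_{-i}$. The $y_i$-terms then cancel, and the left-hand side equals
\[
\sum_j v_j(f_0(\bm s'),s_j)-\sum_j v_j(f_0(\bm s),s_j),
\]
which is at most zero by efficiency.
\end{proof}

\section{Failure of the Literal Statement}\label{sec:failure}

Theorem~1 of \cite{PS1} combines the bonuses \eqref{eq:PS}, the open protocol, and unrestricted strategies. We show that neither of our two departures from it can simply be dropped. The first example concerns the sign of the bonus and applies to both protocols.\\

\noindent\textbf{Example 2} There are two agents and two levels $\underline{\ell}\triangleleft\bar{\ell}$. Every type space is a singleton, and there is one outcome, worth zero to all types. Let $y_i^{\underline{\ell}}=0$ and $y_i^{\bar{\ell}}=1$. Then \eqref{eq:PS} gives $m_1(\bar{\ell})=m_2(\bar{\ell})=-1$. Suppose that both agents have awareness $\bar{\ell}$ and that agent 2 is truthful. If agent 1 is truthful too, there is no discloser and her utility is $1$. If her first report is at level $\underline{\ell}$, agent 2 is the discloser, and agent 1 obtains $1-m_2(\bar{\ell})=2$. \hfill$\Box$\\

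The second failure does not depend on how bonuses are computed.

\begin{proposition}\label{prop:timing}
In Example 1 with the open protocol, truth-telling is not conditionally dominant for any efficient $f_0$, any functions $y_i^k$, and any bonuses.
\end{proposition}

\begin{proof}
Let agent 1 have initial awareness $\bar{\ell}$ and type $t_1\in\{0,1\}$, and let agent 2 have initial awareness $\ell^\circ$. For $b,c\in\{0,1\}$, consider the following strategy of agent 2. She reports her type at level $\ell^\circ$ until $\bar{\ell}$ is announced. She then elaborates it to $b$ if $\bar{\ell}$ was the first announcement, and to $c$ otherwise.

If agent 1 is truthful, the final profile is $(t_1,b)$. Suppose instead that she reports at level $\underline{\ell}$ in stage 1 and reports $t_1$ in stage 2. The first two announcements are then $\ell^\circ$ and $\bar{\ell}$, and the final profile is $(t_1,c)$. Agent 1 is the discloser in both plays. With $y:=y_1^{\bar{\ell}}$, dominance at her first information set therefore requires
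\[
\max\{t_1,b\}+y(b)\geq\max\{t_1,c\}+y(c)\qquad\text{for all }t_1,b,c\in\{0,1\}.
\]
Exchanging $b$ and $c$ shows that equality must hold. For $t_1=1$ this gives $y(0)=y(1)$, and for $t_1=0$ it gives $y(0)=1+y(1)$, a contradiction.
\end{proof}

\noindent\textbf{Example 1 (Continuation)} With Clarke terms, $y(b)=-b$, the mechanism is a second price auction with a bonus. Take $t_1=1$, $b=1$, and $c=0$. Agent 2 bids high if she is alerted at once and low if she is alerted a stage later. By waiting, agent 1 keeps her bonus and raises her surplus from $0$ to $1$. Agent 2 only needs to remember how many reports she has made. The deviation also remains available under the informal rule in \cite{PS1} that an agent who has just reported at the pooled level cannot revise, since agent 1's first report is below that level. \hfill$\Box$

\section{Late Disclosure and No Deficit}

A designer may wish to keep the open protocol and still have dominance against all strategies. She can do so by extending the comparison in \eqref{eq:bonus} to $k=\ell$. Define
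\[
F_i(\ell):=\sup_{\bm s,\bm s'\in\bm T^\ell}\big\{G_i(\bm s',s_i)-G_i(\bm s,s_i)\big\}\geq0.
\]
This is finite if, for instance, type spaces are finite or all $v_j$ and $y_i^\ell$ are bounded.

\begin{proposition}\label{prop:fine}
Suppose that the bonuses are admissible and all $F_i(\ell)$ are finite. In the open protocol, charge every agent $i$ the fine $F_i(k)$ whenever the final level $k$ differs from the first announcement. Then truth-telling is conditionally dominant against all strategies, and no fine is charged when everyone is truthful.
\end{proposition}

\begin{proof}
When everyone is truthful, the first announcement is the final level. For dominance, we keep the notation from the proof of Theorem~\ref{thm:main}. That proof establishes \eqref{eq:A} for all strategies, and it establishes \eqref{eq:G} whenever $k\triangleleft\ell$ or $\bm s'_{-i}=\bm s_{-i}$.

Let $n\geq2$. Since $i$'s first report was truthful, $p^{n-1}=\ell$. All reports at stage $n$ are therefore at level $\ell$ and are final, so $\bm s'_{-i}=\bm s_{-i}$. The two plays have the same first announcement and the same final level, hence the same fine. Adding \eqref{eq:A} and \eqref{eq:G} settles this case.

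Let $n=1$. Then $\tau$ carries no fine, so we are done whenever \eqref{eq:G} holds. It holds if $k\triangleleft\ell$. It also holds if the first announcement in $\tau'$ is $\ell$, for then the opponents' second reports are final and agree in the two plays. In the remaining case, $k=\ell$ and $i$ pays $F_i(\ell)$ in $\tau'$. The fine is at least her gain in Groves payoff, and $a_i(\tau')\leq a_i(\tau)$ by \eqref{eq:A}.
\end{proof}

The no-deficit argument of \cite{PS1} survives all of our amendments. Let $|I|\geq2$ and use the Clarke terms $y_i^k(\bm s_{-i})=-\max_{x_0\in X_0^k}\sum_{j\neq i}v_j(x_0,s_j)$. Then $f_i-a_i\leq0$ for every $i$, the $a_i$-terms sum to zero, and fines only add revenue.

\section{Related Literature}

The model, the mechanism, and the bonus formula \eqref{eq:PS} are due to Pram and Schipper \cite{PS1,PS2}. So is the guiding idea that awareness can be misreported only downward, so that sufficiently increasing transfers elicit it. In \cite{PS2} they relate this idea to Kr\"ahmer and Strausz \cite{KS}. Type-dependent message sets go back to Green and Laffont \cite{GL}. The case $k=\ell$ of \eqref{eq:G} is the classical argument of Groves \cite{Groves}; see also \cite{Vickrey,Clarke}. Our contribution is the reduction to \eqref{eq:A} and \eqref{eq:G}, the two counterexamples, and the proofs that the amendments suffice.

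The only earlier proof we know of is the one in the complete manuscript \cite{PS2}, to which \cite{PS1} also defers the formal description of the induced game. We have seen only the opening sections of \cite{PS2}, which contain neither. We therefore cannot compare the two proofs line by line. Our counterexamples address the statement in \cite{PS1}, with the game built from the rules given there and perfect recall. Some version of \cite{PS2} may contain conventions that exclude them.

Conditional dominance is due to Shimoji and Watson \cite{SW}. Meier and Schipper \cite{MS} extended it to the dynamic games with unawareness of \cite{HMS}. It is well known that a VCG mechanism run in several rounds can lose dominance while truth-telling remains an ex post equilibrium, because opponents can react to earlier messages; see, for example, \cite{DRV}. Proposition~\ref{prop:timing} is an instance of this phenomenon in which the timing of an announcement is all that the opponent needs to observe.

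\end{document}
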